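\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CH}[1]{\mathrm{CH}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem*}{Problem}

\title{Long Plane Bichromatic Paths on Blow-Ups of Arbitrary Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any $n$ red and $n$ blue points in general position contain a non-crossing alternating path with $n$ vertices. A bound of $(1+\varepsilon)n$ is known in convex position and is open in general. We prove such a bound for blow-ups of arbitrary point sets: if each of $t$ colored points in general position is replaced by a tiny generic cluster of its color, then there is a path with $(1+\varepsilon)n-O(t^2)$ vertices, where $\varepsilon>0$ is an absolute constant. If every cluster has at least $t$ points and the color changes at most twice along the convex hull of the $t$ points, then the path misses only $O(t^2)$ points; the number two is best possible. The main tool is a triangulation theorem that holds for all point sets and strengthens a theorem of Tokunaga. The problem for sets that are not blow-ups with few clusters remains open.
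\end{abstract}

\section{Introduction}

Let $R$ be a set of red points and $B$ a set of blue points in the plane, with $|B|\leqslant|R|$. We assume throughout that $R\cup B$ is in \emph{general position}, that is, it has no three collinear points. A segment is \emph{bichromatic} if its endpoints have different colors. Biniaz, Bose, Maheshwari, and Smid~\cite{BBMS} showed that $R\cup B$ has a non-crossing bichromatic spanning tree of maximum degree at most $\max\{3,\lceil(|R|-1)/|B|\rceil+1\}$. The term $3$ is necessary even when $|R|=|B|=n$. What is left to understand is degree two: how many points can a path cover?

An \emph{alternating path} is a non-crossing path whose edges are bichromatic segments. Abellanas et al.~\cite{Abellanas} proved that equally many red and blue points that are separated by a line can be covered by one alternating path. One side of a halving line has at least $n/2$ red points while the other has at least $n/2$ blue points. Hence there is always an alternating path with $n$ vertices. No better general bound is known; see~\cite{Soukup26}.

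\begin{problem*}
Is there an $\varepsilon>0$ such that any $n$ red and $n$ blue points in general position contain an alternating path with $(1+\varepsilon)n$ vertices?
\end{problem*}

\subsection{Previous Work}

Erd\H{o}s asked for the length of the longest alternating path in convex position. He observed that four arcs with $n/2$ red, $n/4$ blue, $n/2$ red, and $3n/4$ blue points allow only $3n/2+O(1)$ vertices; see~\cite{KPT}. Kyn\v{c}l, Pach, and T\'oth~\cite{KPT} improved the upper bound to $4n/3+O(\sqrt n)$, and Cs\'oka et al.~\cite{Csoka} to $(4-2\sqrt2)n+o(n)$. All these examples consist of long monochromatic arcs. The lower bound $n+\Omega(\sqrt{n/\log n})$ of~\cite{KPT} was improved by Mulzer and Valtr, whose result we use in the following form.

\begin{theorem}[Mulzer and Valtr~\cite{MV}]\label{thm:mv}
There are constants $\gamma>1$ and $c\geqslant0$ with the following property. Any $m$ red and $m$ blue points in convex position have a non-crossing bichromatic matching that covers at least $\gamma m-c$ points and whose edges all cross one line.
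\end{theorem}

Outside convex position, long paths are known for special configurations. These include double chains~\cite{Cibulka}, sets in which a red convex polygon separates the blue points from the other red points~\cite{Soukup24}, and sets made of red--blue twins~\cite{Soukup26}. The survey of Kano and Urrutia~\cite{KU} covers the wider area.

Denote the convex hull of a colored set $Q$ by $\CH Q$, and call a bichromatic edge of $\CH Q$ a \emph{gate}. Tokunaga~\cite{Tokunaga} proved that $Q$ has a red spanning tree and a blue spanning tree that together are non-crossing if and only if $Q$ has at most two gates.

\subsection{Our Results}

Let $Q$ be a set of $t$ red and blue points in general position, called \emph{centers}. For each $q\in Q$ let $X_q$ be a non-empty finite set in general position. We require that no line through two points of $X_q$ is parallel to a line through $q$ and another center. Replace $q$ by the \emph{cluster} $q+\delta X_q$ and give the cluster the color of $q$. For all sufficiently small $\delta>0$, the orientation of each triple of the resulting points is non-zero and independent of $\delta$. We call any colored set with these orientations a \emph{blow-up} of $Q$. The arrangement of the centers and the sizes and shapes of the clusters are otherwise arbitrary. For example, a convex set with $t\geqslant4$ maximal monochromatic arcs is a blow-up with $t$ clusters.

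\begin{theorem}\label{thm:main}
Every blow-up with $t$ clusters, $n$ red points, and $n$ blue points contains an alternating path with at least
\[
\frac{3\gamma}{2\gamma+1}\,n-O(t^2)
\]
vertices, where $\gamma>1$ is the constant of Theorem~\ref{thm:mv}.
\end{theorem}

Since $3\gamma/(2\gamma+1)>1$, this answers the problem for blow-ups with $t=o(\sqrt n)$. It does not answer it for all point sets. The proof is a reduction to convex position, so any improvement of $\gamma$ carries over.

Call a center \emph{exposed} if it lies outside the convex hull of the centers of the other color. The reduction rests on the fact that only exposed centers obstruct long paths.

\begin{theorem}\label{thm:deep}
Let $P$ be a blow-up of a set $Q$ of $t\geqslant 3$ centers, with $n$ points of each color and at least $t$ points in each cluster. Let $s$ be the number of points in clusters with exposed centers. Then $P$ contains an alternating path with at least $2n-s/2-2t^2$ vertices. If $Q$ has at most two gates, then $P$ contains one with at least $2n-2t^2$ vertices.
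\end{theorem}

The example of Erd\H{o}s shows that the last statement fails with four gates.

Both theorems come from a result on arbitrary point sets. A \emph{weighting} of $Q$ is a function $w$ from $Q$ to the non-negative integers. It is \emph{balanced} if the two colors have the same total weight. A \emph{flow} for $w$ in a triangulation $T$ of $Q$ assigns a non-negative integer $f(e)$ to every bichromatic edge $e$ of $T$ so that $\sum_{e\ni q}f(e)=w(q)$ for all $q\in Q$. We say that $T$ \emph{has one strip} if its bichromatic edges can be listed so that any two consecutive ones are sides of a common triangle.

\begin{theorem}\label{thm:strip}
Let $Q$ be a set of at least three red and blue points with at most two gates, and let $w$ be a balanced weighting. Then $Q$ has a triangulation that has one strip and a flow for $w$.
\end{theorem}

Take $w\equiv1$. The flow is then a perfect matching, so every point lies on the strip. The red endpoints of two consecutive strip edges are equal or adjacent, and so are the blue endpoints. This gives the following strengthening of Tokunaga's theorem.

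\begin{corollary}
If $|R|=|B|$ and $R\cup B$ has at most two gates, then there are a spanning tree of $R$, a spanning tree of $B$, and a perfect bichromatic matching whose union is non-crossing.
\end{corollary}

We prove Theorem~\ref{thm:strip} in Section~\ref{sec:strip}. In Section~\ref{sec:paths} we turn a strip into a path on a blow-up. Section~\ref{sec:exposed} treats exposed centers and proves Theorem~\ref{thm:deep}. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}.

\section{Triangulations with One Strip}\label{sec:strip}

For a triangulation $T$, let $I(T)$ be the graph whose nodes are the bichromatic edges of $T$, two nodes being adjacent if they are sides of a common triangle. A triangle has zero or two bichromatic sides. Thus gates have degree one in $I(T)$ and all other nodes have degree two. The number of gates is even. If $\pi$ is a partition of the gates into pairs, we write $I(T)+\pi$ for the multigraph obtained by joining the two gates of each pair. It is a disjoint union of cycles.

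Subproblems will have many gates, so we prove a stronger statement in which an arbitrary pairing is prescribed.

\begin{lemma}\label{lem:pairing}
Let $K$ be a set of at least three red and blue points, let $w$ be a balanced weighting of $K$, and let $\pi$ be any partition of the gates of $K$ into pairs. Then $K$ has a triangulation $T$ with a flow for $w$ such that $I(T)+\pi$ is empty or a single cycle.
\end{lemma}

\begin{proof}
We use induction on $|K|$ plus the number of points of positive weight. Let $|K|=3$. If $K$ has one color, then all weights are zero and $I(T)$ is empty. Otherwise one point differs in color from the other two, and its weight is the sum of theirs. This defines the flow, and $I(T)+\pi$ is a cycle of length two.

Let $|K|\geqslant4$. Call a vertex of $\CH K$ \emph{locked} if its two hull edges are gates and form a pair of $\pi$. We distinguish three cases.

\medskip\noindent\textbf{Case 1:} \emph{Some gate has two endpoints of positive weight.}
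Subtract the smaller of the two weights from both and apply induction. The gate belongs to the resulting triangulation, and we add the subtracted amount to its flow.

\medskip\noindent\textbf{Case 2:} \emph{Some hull vertex $v$ has weight zero and is not locked.}
Let $K'=K\setminus\{v\}$. Triangulate the region between $\CH{K'}$ and $\CH K$ by the fan with apex $v$. Consider the graph whose nodes are the gates of $K$ and the bichromatic edges of the fan, and whose adjacencies come from $\pi$ and from the triangles of the fan. The gates of $K'$ have degree one in this graph. The remaining nodes are edges at $v$ and have degree two.

A cycle in this graph could contain only edges at $v$. The triangles of the fan alone create no cycle, so it would use a pair of $\pi$ consisting of the two hull edges at $v$. As $v$ is not locked, there is no cycle. The graph is therefore a union of paths, and their ends define a pairing $\pi'$ of the gates of $K'$.

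Apply induction to $K'$ and $\pi'$ to get $T'$. Let $T$ be $T'$ together with the fan, with zero flow on the new edges. Then $I(T)+\pi$ arises from $I(T')+\pi'$ by replacing the pairs of $\pi'$ with paths, so it is empty or a single cycle.

\medskip\noindent\textbf{Case 3:} \emph{Neither of the previous cases applies.}
We first choose a hull vertex $v$ whose two hull neighbors have the same color and positive weight.
\begin{itemize}
\item If $K$ has no gate, then no vertex is locked. All hull vertices have positive weight and the same color, and we let $v$ be any of them.
\item If $K$ has a gate, then one of its endpoints has weight zero. Let $v$ be this endpoint; it is locked. Two adjacent hull vertices cannot both be locked, because their common edge would belong to two different pairs. Hence both neighbors of $v$ have positive weight.
\end{itemize}
By symmetry, assume that the neighbors of $v$ are red. Then $v$ is red or has weight zero.

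We now cut $K$ by a line through $v$, as in the radial arguments of~\cite{BBMS}. Sort the other points by angle around $v$. Starting from $w(v)$, add the weights of the red points and subtract those of the blue points in this order. The sum is positive after the first point. It is negative before the last point, since the final sum is zero. Hence there is a blue point $z$, neither first nor last, at which the sum passes from a positive to a non-positive value.

Let $K_1$ consist of $v$, $z$, and the points before $z$. Let $K_2$ consist of $v$, $z$, and the points after $z$. Give the weight of $v$ to $K_1$, and divide the weight of $z$ so that both sets are balanced. Each $K_i$ has at least three points, has fewer points than $K$, and has $vz$ as a hull edge.

If $z$ is a hull vertex of $K$, then $\CH{K_1}$ and $\CH{K_2}$ cover $\CH K$. Otherwise they leave a simple polygon uncovered, which we call the \emph{gap}. The gap has no point of $K$ in its interior, and exactly one of its sides is a hull edge of $K$. Triangulate it arbitrarily.

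Consider the graph whose nodes are the gates of $K$, $K_1$, and $K_2$ and the bichromatic edges of the triangles in the gap. Its adjacencies come from $\pi$ and from these triangles. If $vz$ is bichromatic, we represent it by two adjacent nodes, one for each $K_i$. The gates of $K_1$ and $K_2$ have degree one, and all other nodes have degree two. Every pair of $\pi$ contains a gate of $K_1$ or $K_2$, so it lies on no cycle. The dual graph of the triangulated gap is a tree. Thus our graph is a union of paths, and it defines a pairing $\rho$ of the gates of $K_1$ and $K_2$ taken together.

At least one pair of $\rho$ is \emph{mixed}, meaning that it has one gate in each $K_i$. If $v$ is locked, its two hull edges form such a pair. If $K$ has no gate, the two nodes for $vz$ do. By parity there are at least two mixed pairs.

Let $g$ and $g'$ be two gates of $K_2$ that lie in mixed pairs. Let $\{a_1,b_1\},\dots,\{a_k,b_k\}$ be the pairs of $\rho$ within $K_2$. Define a temporary pairing $\sigma$ of the gates of $K_2$ by taking
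\[
\{g,a_1\},\ \{b_1,a_2\},\ \dots,\ \{b_k,g'\},
\]
or just $\{g,g'\}$ if $k=0$, and pairing the remaining gates arbitrarily. Then $\rho\cup\sigma$ is a union of paths, which define a pairing $\pi_1$ of the gates of $K_1$.

Apply induction to $K_1$ and $\pi_1$ to get $T_1$. The graph $I(T_1)+\rho+\sigma$ is a single cycle, and it passes through all gates of $K_2$. Deleting the non-empty set $\sigma$ breaks it into paths, which define a pairing $\pi_2$ of the gates of $K_2$. Apply induction to $K_2$ and $\pi_2$ to get $T_2$. Then $I(T_1)+\rho+I(T_2)$ is a single cycle.

Let $T$ be the union of $T_1$, $T_2$, and the triangulated gap, and add the two flows. Replacing the pairs of $\rho$ by their paths, and identifying the two nodes for $vz$ if they exist, shows that $I(T)+\pi$ is a single cycle.
\end{proof}

If there are at most two gates, then Lemma~\ref{lem:pairing} makes $I(T)$ empty, a path, or a cycle. This proves Theorem~\ref{thm:strip}.

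\section{From Strips to Paths}\label{sec:paths}

A strip may return to the same center many times. In a blow-up we can give each visit its own point. To avoid crossings we choose these points by an optimal assignment. Assigning wedges to points in this way is closely related to the floodlight problem~\cite{Floodlight}, in which the wedges must cover the plane rather than avoid each other.

\begin{lemma}\label{lem:realize}
Let $P$ be a blow-up of a set $Q$ of $t$ centers. Let $T$ be a triangulation of a subset of $Q$ that has one strip and a flow $f$ for a weighting $w$. Suppose that $w(q)\leqslant|X_q|-t$ for every vertex $q$ of $T$. Then $P$ contains an alternating path with at least $\sum_q w(q)$ vertices.
\end{lemma}

\begin{proof}
Crossings depend only on orientations, so we may assume that the clusters are $q+\delta X_q$ with $\delta$ as small as we wish. We may also assume that $T$ has a bichromatic edge.

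Let $e_1,\dots,e_k$ be the strip. For $1\leqslant i<k$, let $\Delta_i$ be the triangle with sides $e_i$ and $e_{i+1}$, and let $v_i$ be their common vertex. Let $v_0$ and $v_k$ be arbitrary endpoints of $e_1$ and $e_k$. The triangles $\Delta_{i-1}$ and $\Delta_i$ lie on opposite sides of $e_i$. The \emph{forward direction} of $e_i$ is the normal of $e_i$ that points toward $\Delta_i$ and away from $\Delta_{i-1}$; for $i=1$ and $i=k$ only one of these conditions applies.

\medskip\noindent\emph{The walk.}
Start at $v_0$. For $i=1,\dots,k$, go back and forth along $e_i$, traversing it $2f(e_i)+1$ times if $v_{i-1}\neq v_i$ and $2f(e_i)+2$ times otherwise. This ends at $v_i$. The walk alternates in color and makes more than $2\sum_i f(e_i)=\sum_q w(q)$ visits to centers.

Every visit uses two ends of traversals, except that the first and the last use one. Hence the number of visits to $q$ is at most
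\[
\frac12\Big(2+\sum_{e_i\ni q}\big(2f(e_i)+2\big)\Big)\leqslant w(q)+\deg_T(q)+1\leqslant|X_q|.
\]
A visit is a \emph{turn} if it passes from $e_i$ to $e_{i+1}$. Every other visit uses only one edge of $T$.

\medskip\noindent\emph{The assignment.}
Fix a center $q$ of $T$. Take the unit vectors that point from $q$ along its edges in $T$. If $q$ is a hull vertex of $T$, add unit vectors in its exterior angle until consecutive vectors make angles smaller than $\pi$. Let $\Pi$ be the polygon circumscribed about the unit circle that has these vectors as its outer normals. Every edge $e$ at $q$ corresponds to a side $\Pi_e$ perpendicular to $e$.

We give every visit $j$ to $q$ a \emph{tag} $a_j$ on the boundary of $\Pi$. A turn from $e_i$ to $e_{i+1}$ gets the common vertex of $\Pi_{e_i}$ and $\Pi_{e_{i+1}}$. Any other visit, using the edge $e_i$, gets an interior point of $\Pi_{e_i}$. We choose the tags to be distinct and so that the visits using $e_i$ appear along $\Pi_{e_i}$, in the forward direction of $e_i$, in the order of the walk. This is consistent with the tags of the turns: a turn into $e_i$ is at the backward end of $\Pi_{e_i}$, and a turn out of $e_i$ is at its forward end.

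Assign distinct points $x_j\in X_q$ to the visits so as to maximize $\sum_j\ip{a_j}{x_j}$. Exchanging two points cannot increase the sum, so
\begin{equation}\label{eq:mono}
\ip{a_j-a_l}{x_j-x_l}\geqslant0\qquad\text{for all visits $j,l$ to $q$.}
\end{equation}
Do this at every center, and replace visit $j$ by the point $q+\delta x_j$. We obtain a path with distinct vertices and alternating colors. It remains to show that no two of its segments cross. There are three cases.

\medskip\noindent\textbf{Case 1:} \emph{The segments follow disjoint edges of $T$.}
Then they are disjoint for small $\delta$.

\medskip\noindent\textbf{Case 2:} \emph{The segments follow distinct edges $e,e'$ with a common endpoint $q$.}
Let $j$ and $l$ be their visits to $q$, and let $u$ and $u'$ be the unit vectors along $e$ and $e'$. If $j=l$, the segments meet only at their common endpoint. Let $j\neq l$. After magnifying by $1/\delta$ around $q$, the segments converge to the rays from $x_j$ in direction $u$ and from $x_l$ in direction $u'$. These directions are not parallel, so it suffices to show that the two closed rays are disjoint.

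Suppose that $x_j+\lambda u=x_l+\mu u'$ with $\lambda,\mu\geqslant0$. The vector $x_j-x_l$ is parallel to neither $u$ nor $u'$, so $\lambda,\mu>0$. We have
\[
\ip{a_j-a_l}{x_j-x_l}=-\lambda\ip{u}{a_j-a_l}-\mu\ip{u'}{a_l-a_j}.
\]
Both inner products on the right are non-negative, because $a_j\in\Pi_e$ and $a_l\in\Pi_{e'}$. By~\eqref{eq:mono} both vanish. Then the distinct points $a_j$ and $a_l$ both lie on $\Pi_e$ and on $\Pi_{e'}$, which is impossible.

\medskip\noindent\textbf{Case 3:} \emph{The segments follow the same edge $e_i$.}
Let $j$ and $l$ be two visits that use $e_i$ at the same endpoint, with $l$ later than $j$. Then $a_l-a_j$ points in the forward direction of $e_i$. By~\eqref{eq:mono}, and since $x_l-x_j$ is not parallel to $e_i$, the point $x_l$ is strictly ahead of $x_j$ in that direction. This holds at both endpoints of $e_i$. For small $\delta$, the later segment therefore lies strictly on the forward side of the line through the earlier one, except for a possible common endpoint.
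\end{proof}

\section{Exposed Centers}\label{sec:exposed}

In this section $Q$ has at least four gates. The gates divide the vertices of $\CH Q$ into monochromatic \emph{runs}, which alternate in color. For a unit vector $\theta$, let $h_R(\theta)$ and $h_B(\theta)$ be the maxima of $\ip{\theta}{q}$ over the red and the blue centers $q$, respectively. These values are equal exactly when $\theta$ is the outer normal of a gate. Thus each run corresponds to an open arc of directions. We have $h_R>h_B$ on the arc of a red run and $h_B>h_R$ on the arc of a blue run.

For an exposed red center $p$, put
\[
W(p)=\{\theta:\ip{\theta}{p}>h_B(\theta)\}.
\]
This set is non-empty, and it is connected because it is the intersection of the unit circle with a convex cone that avoids the origin. On $W(p)$ we have $h_R>h_B$. Hence $W(p)$ lies in the arc of one red run, and we say that $p$ \emph{belongs} to that run. Exposed blue centers are treated symmetrically. Each hull vertex is exposed and belongs to its own run.

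Let $w$ be a balanced weighting of $Q$ in which each color has weight $N$, and let $S$ be the total weight of the exposed centers. The first lemma below is useful when $S$ is small, and the second when $S$ is large.

\begin{lemma}\label{lem:frame}
There is a convex polygon $F$ with vertices in $Q$ and exactly two bichromatic sides that contains weight at least $N-S/4$ of each color.
\end{lemma}

\begin{proof}
Let $J$ be a sequence of consecutive runs that begins and ends with a red run and omits at least one blue run. Let $g_0$ and $g_1$ be the gates before and after $J$. Let $D$ be the closed arc of directions between their normals that contains the arcs of the runs in $J$.

Form a closed curve from four pieces: the gate $g_0$; the part of the boundary of the red hull with outer normals in $D$; the gate $g_1$; and the part of the boundary of the blue hull with outer normals outside $D$. The outer normal makes one monotone turn along this curve. Hence the curve bounds a convex polygon $F$ whose support function is $h_R$ on $D$ and $h_B$ elsewhere. The only bichromatic sides of $F$ are $g_0$ and $g_1$. A red center lies outside $F$ exactly when it is exposed and belongs to a run outside $J$. A blue center lies outside $F$ exactly when it is exposed and belongs to a run in $J$.

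It remains to choose $J$. Let $r$ and $b$ be the weights of the exposed red and blue centers, so that $r+b=S$. If $r\leqslant S/4$, let $J$ be a single red run; then no blue weight is lost. If $b\leqslant S/4$, let $J$ consist of all runs except one blue run; then no red weight is lost.

Assume now that $r,b>S/4$. Represent the exposed weight by $S$ colored units on a circle, grouped by runs in their cyclic order. In any interval of $r$ consecutive units, the number of blue units equals the number of red units outside the interval. The average of this number over all $S$ intervals is $rb/S\leqslant S/4$. Choose an interval for which it is at most $S/4$. This interval contains a red unit and misses a blue unit.

Let $J$ extend from the run of the first red unit of the interval to the run of its last red unit. Then $J$ omits a blue run. All blue units of $J$ lie in the interval, and all red units outside $J$ lie outside it. Thus each color loses weight at most $S/4$.
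\end{proof}

The next lemma transfers Theorem~\ref{thm:mv} to the exposed centers. Its proof uses the method of removing bridges due to Abellanas et al.~\cite{Abellanas}.

\begin{lemma}\label{lem:convex}
Let $P$ be a blow-up of $Q$, let $|Q|\leqslant t$, and suppose that $w(q)\leqslant|X_q|$ for all $q$. Then $P$ contains an alternating path with at least $\gamma(S-N)-c-t$ vertices.
\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3$ be exposed centers that belong to three different runs, and choose $\theta_i\in W(p_i)$. For $j\neq i$ we have $\ip{\theta_i}{p_j}<\ip{\theta_i}{p_i}$. This is immediate if the colors differ. If they agree, the opposite inequality would put $\theta_i$ in $W(p_j)$. Hence $\theta_i$ lies in the normal cone of the triangle $p_1p_2p_3$ at $p_i$, and the vertices of the triangle appear in the cyclic order of their runs.

Assign the points of each exposed cluster to the run of its center. By the above,
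\begin{equation}\label{eq:order}
\text{points of $P$ from three different runs are oriented as those runs are.}
\end{equation}
In particular, any two runs have point sets $Y,Y'$ with disjoint convex hulls. Indeed, for a point $z$ of a third run, the determinant of $y-z$ and $y'-z$ has a constant sign on $Y\times Y'$, and therefore on $\CH Y\times\CH{Y'}$.

We may assume that $m=S-N$ is positive. Each color has exposed weight at least $m$. Choose $m$ points of each color from the exposed clusters. Place copies of them on a circle, grouped by runs in their cyclic order. Let $M$ be the matching of these copies given by Theorem~\ref{thm:mv}. Draw the line $\ell$ that crosses its edges horizontally, and order the edges from left to right along $\ell$.

Consider two edges of $M$ that have endpoints in the same run. The part of the disk between them is convex and is bounded by the two edges and two circular arcs, one of which lies within the run. The line $\ell$ meets both edges, so it meets neither arc. Consequently, the edges incident to one run are consecutive in our order, and their endpoints in that run lie on one side of $\ell$.

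Group the edges of $M$ into \emph{blocks} according to the pair of runs they join. Each block is the last block of at least one of its two runs, so there are at most $t$ blocks. In each run of $P$, keep as many points as $M$ covers in that run, and ignore all other points.

We build the path block by block. Call a kept point \emph{available} if it has been neither used nor discarded. Consider a block with $k$ edges. Let $Y$ and $Y'$ be the current sets of available points in its upper and lower run. Initially both have at least $k$ points, and at least one has exactly $k$.

The \emph{bridge} is the unique pair $y\in Y$, $y'\in Y'$ such that all other points of $Y\cup Y'$ lie to the right of the line directed from $y'$ to $y$. By~\eqref{eq:order}, all other available points also lie to the right of this line, and the points of runs whose blocks are all finished lie to its left.

We repeat the following step until $Y$ or $Y'$ is empty: append to the path the endpoint of the current bridge whose color differs from that of the last vertex. The very first vertex of the path is either endpoint. When the repetition stops, we have used $k$ points from the emptied set, and $k$ or $k-1$ points from the other set. In the latter case we discard one more point from the other set. The block contributes at least $2k-1$ vertices, and the path ends in a finished run.

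At every step after the first, the last vertex $p$ lies strictly to the left of the current bridge. At the start of a block this holds because $p$ is in a finished run. Within a block, $p$ is an endpoint of the previous bridge. If it were to the right of the new bridge, then the new bridge would have been a bridge before $p$ was removed, contrary to uniqueness.

We claim that the path always meets the convex hull of its last vertex and the available points only in its last vertex. Suppose this holds, and let $x$ be the vertex appended after $p$. The segment $px$ lies in that convex hull, so it does not cross the path. It meets the convex hull of the available points only in $x$, because $p$ is strictly to the left of a supporting line through $x$. This proves the claim.

Thus the path is non-crossing. It has at least $2|M|-t\geqslant\gamma m-c-t$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deep}}

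Give each center $q$ the weight $|X_q|-t$. Then lower the weights of the heavier color until the weighting is balanced. Each color has weight $N\geqslant n-t^2$, and the exposed weight satisfies $S\leqslant s$.

If $Q$ has at most two gates, then Theorem~\ref{thm:strip} and Lemma~\ref{lem:realize} give a path with at least $2N\geqslant2n-2t^2$ vertices.

Otherwise let $F$ be the polygon of Lemma~\ref{lem:frame}. The set $Q\cap F$ has convex hull $F$, so it has exactly two gates. Balance the weights on $Q\cap F$ by lowering those of the heavier color. Theorem~\ref{thm:strip} and Lemma~\ref{lem:realize} now give a path with at least
\begin{equation}\label{eq:deep}
2N-S/2
\end{equation}
vertices. This is at least $2n-s/2-2t^2$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $n>t^2$. Delete every cluster with fewer than $t$ points, and let $Q$ be the set of the remaining centers. Give $q\in Q$ the weight $|X_q|-t$, and balance the weights as before. Each color has weight $N\geqslant n-t^2>0$. We consider two cases.

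\medskip\noindent\textbf{Case 1:} \emph{$|Q|=2$, or $Q$ has at most two gates.}
There is an alternating path with $2N$ vertices. For $|Q|=2$ this follows from~\cite{Abellanas}, since the colors are separated by a line. Otherwise it follows from Theorem~\ref{thm:strip} and Lemma~\ref{lem:realize}. This suffices, because $3\gamma/(2\gamma+1)<2$.

\medskip\noindent\textbf{Case 2:} \emph{$Q$ has at least four gates.}
Let $S$ be the exposed weight, and let $L$ be the number of vertices of a longest alternating path. The argument for~\eqref{eq:deep} and Lemma~\ref{lem:convex} give
\[
L\geqslant2N-S/2\qquad\text{and}\qquad L\geqslant\gamma(S-N)-c-t.
\]
Multiply the first inequality by $2\gamma$ and add the second. The terms with $S$ cancel, and we obtain
\[
(2\gamma+1)L\geqslant3\gamma N-c-t.
\]
Since $N\geqslant n-t^2$, this completes the proof. \qed

\section{Conclusion}

We showed that the linear improvement over the halving-line bound extends from convex position to blow-ups of arbitrary point sets. Points inside the convex hull of the other color cost nothing in this setting, up to the $O(t^2)$ error. In particular, no fixed configuration in general position can be blown up to show that the bound $n$ is asymptotically tight.

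The problem for arbitrary point sets remains open. Theorem~\ref{thm:strip} holds for all sets, but the walk along its strip may visit a vertex $q$ about $\deg_T(q)$ additional times, and Lemma~\ref{lem:realize} spends one cluster point on each visit. Controlling these repeated visits is the obstacle to extending our proof. It is also open whether blow-ups in general position can have asymptotically shorter alternating paths than convex sets.

\end{document}
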